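\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathbf F}
\newcommand{\Z}{\mathbf Z}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\Fock}{\mathcal F}
\newcommand{\ED}{\mathbb E_D}
\newcommand{\Tr}{\operatorname{Tr}}

\title{Interpolated free group factors by a change of generators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof that the interpolated free group factors of Dykema and R\u adulescu are well defined, agree with the free group factors at integer parameters, and satisfy the compression and addition formulas. The main step is a single substitution which turns generators of $L(\Z)$ into generators of the hyperfinite II$_1$ factor $R$. It shows that $Q*R\cong Q*L(\Z)$ for every diffuse tracial von Neumann algebra $Q$.
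\end{abstract}

\maketitle

\section*{Introduction}

Extending Voiculescu's work on compressions of free group factors \cite{V}, Dykema \cite{D} and R\u adulescu \cite{R} independently constructed II$_1$ factors $L(\F_r)$, $1<r\le\infty$. These are the usual free group factors for $r=2,3,\dots,\infty$, and they obey the rules
\begin{align}
L(\F_r)*L(\F_{r'})&\cong L(\F_{r+r'}) &&(1<r,r'\le\infty),\label{add}\\
L(\F_r)_\gamma&\cong L(\F_{1+(r-1)/\gamma^2}) &&(1<r\le\infty,\ 0<\gamma<\infty).\label{comp}
\end{align}
The subscript $\gamma$ denotes amplification \cite{MvN}. In Dykema's description, $L(\F_r)$ is generated by the hyperfinite II$_1$ factor $R$ and countably many elements $p_tX^tp_t$. Here $(X^t)$ is a semicircular family free from $R$, the $p_t$ are projections in $R$, and $r=1+\sum\tau(p_t)^2$. It is part of the theorem that this algebra depends only on $r$. We prove all of these statements, together with the isomorphisms
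\begin{equation}\label{RR}
R*R\;\cong\;R*L(\Z)\;\cong\;L(\Z)*L(\Z).
\end{equation}

The proof in \cite{D} has three main ingredients. Independence of the $p_t$ is obtained by dyadic cutting and pasting in a random matrix model. The second isomorphism in \eqref{RR} is taken from the earlier paper \cite{D1}, which also uses random matrices. The first is deduced from the second, by analysing two free projections and computing free products of matrix amplifications. Shlyakhtenko's operator-valued semicircular systems \cite{S1,S2} later gave a better approach to the first ingredient and to compressions. The algebra depends only on a real bimodule, and this bimodule is classified by its dimension; see Popa and Shlyakhtenko \cite[\S2]{PS}, where the classification is treated as folklore. Our first two sections follow that approach, with full proofs that need only ordinary tensor products of Hilbert spaces.

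The new simplification is to replace both remaining ingredients by one substitution. Let $f_1,f_2,\dots$ be orthogonal projections with $\tau(f_k)=2^{-k}$, and let $D$ be the algebra they generate. One obtains $L(\Z)$ from $D$ by adding a Haar unitary $z_k$ under each $f_k$. One obtains $R$ from $D$ by adding arbitrary partial isometries $w_k$ from $f_k$ to $\sum_{j>k}f_j$. If $Q$ is diffuse, then $Q*D$ is a factor, so it already contains partial isometries $v_k$ between these same projections. Setting
\[
w_k=v_kz_k
\]
turns $Q*L(\Z)$ into $Q*R$. The cases $Q=R$ and $Q=L(\Z)$ are the two halves of \eqref{RR}. As a result we need no random matrices, circular elements, theory of two projections, or limits of isomorphisms.

For a II$_1$ factor $Q$, the isomorphism $Q*R\cong Q*L(\Z)$ is a case of \cite[Lemma 1.4]{DR}. There it is derived from \cite{D2}, which in turn depends on the theorem we are proving. The closest precedent we know for the substitution is the proof of \cite[Theorem 3.5(ii)]{D}, where a matrix unit times a particular polar part is shown to be a Haar unitary. Our reduced words are those of HNN extensions \cite{U}, and moving the range of a generator by means of the others is familiar from the theory of cost \cite{G}. We make no use of the recent proofs that the free group factors are mutually isomorphic \cite{O,S3}. Indeed, \cite{O} relies on the Dykema--R\u adulescu dichotomy to reach all parameters $r$.

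The Fock space model occupies \S1. In \S2 we show that $L(\F_r)$ is well defined and prove \eqref{comp}. The substitution is carried out in \S3, and gives \eqref{RR} and the integer cases. Formula \eqref{add} and the dichotomy follow in \S4.

\section{The Fock space model}

A tracial algebra is a von Neumann algebra with a specified faithful normal tracial state $\tau$. Inclusions, isomorphisms and free products respect these traces, and corners carry the normalized trace. We write $\vee$ for the von Neumann algebra generated, and $P^\circ$ for $P\cap\ker\tau$.

Besides elementary facts about von Neumann algebras and freeness, we use two classical results. The hyperfinite II$_1$ factor is unique, and $R_\gamma\cong R$ for all $\gamma$ \cite{MvN}. If $\ell_t$ are the creation operators of orthonormal vectors on a full Fock space, then the $\ell_t+\ell_t^*$ form a semicircular family in the vacuum state, so they are free and each generates a copy of $L(\Z)$ \cite[\S2.6]{VDN}.

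Fix a tracial algebra $P$ and a countably infinite set $T$.

\begin{lemma}\label{creation}
Let $P$ act on a Hilbert space with a unit vector $\Omega$ that induces $\tau$. Let $\ell_t$, $t\in T$, be bounded operators with
\begin{equation}\label{rel}
\ell_s^*a\ell_t=\delta_{st}\tau(a)1,\qquad \ell_t^*a\Omega=0\qquad(a\in P).
\end{equation}
In the state given by $\Omega$, the operators $\ell_t+\ell_t^*$ form a semicircular family free from $P$.
\end{lemma}

\begin{proof}
The $*$-algebra generated by the $\ell_t$ is spanned by $1$ and the monomials $\ell_{t_1}\cdots\ell_{t_i}\ell_{s_1}^*\cdots\ell_{s_j}^*$ with $i+j>0$, and these monomials have expectation zero. So \eqref{rel} determines the $*$-moments of the $\ell_t$, which must be those of the usual creation operators.

Consider an alternating product of monomials and elements of $P^\circ$ containing at least one monomial, and read off its letters $\ell$ and $\ell^*$ in order. If an $\ell^*$ is followed by an $\ell$, the product vanishes by the first relation. Otherwise the first letter is an $\ell$ or the last is an $\ell^*$, and the expectation vanishes by the second relation.
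\end{proof}

To realize \eqref{rel}, put
\[
\Fock=\bigoplus_{n\ge0}\Fock_n,\qquad
\Fock_n=L^2(P)\otimes\bigl(\ell^2(T)\otimes L^2(P)\bigr)^{\otimes n},\qquad \Omega=1\in\Fock_0 .
\]
Let $P$ act by left multiplication on the first tensor factor. Set $\ell_t\xi=1\otimes\delta_t\otimes\xi$ and $X^t=\ell_t+\ell_t^*$, and let $\M=P\vee\{X^t\}_{t\in T}$. Up to terms of lower degree, $a_0X^{t_1}a_1\cdots X^{t_n}a_n\Omega$ equals $a_0\otimes\delta_{t_1}\otimes\dots\otimes a_n$, so $\Omega$ is cyclic. By the lemma, $\M$ is the free product of $P$ with the algebra of a semicircular family, and $\Fock=L^2(\M)$.

\begin{corollary}\label{corner}
Let $p\in P$ be a nonzero projection. The elements $\tau(p)^{-1/2}pX^tp$ form a semicircular family in $p\M p$, free from $pPp$.
\end{corollary}

\begin{proof}
Apply Lemma \ref{creation} to $pPp$ acting on $p\Fock$, with the vector $\tau(p)^{-1/2}p\Omega$ and the operators $\tau(p)^{-1/2}p\ell_tp$.
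\end{proof}

Next we describe linear changes of the variables $X^t$. Since $aX^tb\Omega=a\otimes\delta_t\otimes b$, the space $\Fock_1$ is the closed $P$-bimodule generated by the vectors $X^t\Omega$. It is preserved by the conjugation $J\colon x\Omega\mapsto x^*\Omega$. Write $\lambda$ and $\rho$ for left and right multiplication on $L^2(P)$, and $\varepsilon_{st}$ for the matrix units on $\ell^2(T)$. The algebra
\[
\N=\rho(P)\mathbin{\bar\otimes}B(\ell^2(T))\mathbin{\bar\otimes}\lambda(P)
\]
acts on $\Fock_1$ by $P$-bimodule maps, and
\[
J\bigl(\rho(a)\otimes\varepsilon_{st}\otimes\lambda(b)\bigr)J=\rho(b^*)\otimes\varepsilon_{st}\otimes\lambda(a^*).
\]
Thus $J\N J=\N$. Call $V\in\N$ \emph{real} if $JVJ=V$.

For $V\in\N$ and $1\le j\le n$, let $V_j$ act on $\Fock_n$ by applying $V$ to the $j$th copy of $\ell^2(T)$ and its two neighbouring copies of $L^2(P)$. For $j>n$ let $V_j$ be zero on $\Fock_n$. Left and right multiplications commute, so
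\begin{equation}\label{legs}
V_iW_j=W_jV_i\quad(i\ne j),\qquad V_{j+1}\ell_t=\ell_tV_j .
\end{equation}
The linear map
\[
V\longmapsto X^t(V)=V_1\ell_t+\bigl((JVJ)_1\ell_t\bigr)^*
\]
is $\sigma$-weakly continuous, and it sends $\rho(a)\otimes\varepsilon_{su}\otimes\lambda(b)$ to $\delta_{ut}\,aX^sb$. Hence $X^t(V)\in\M$ for every $V\in\N$. Moreover $X^t(V)\Omega=V(X^t\Omega)$, and $X^t(V)$ is self-adjoint when $V$ is real. Put $\M(V)=P\vee\{X^t(V)\}_{t\in T}$.

\begin{proposition}\label{functor}
Let $V\in\N$ be a real partial isometry, with $E=V^*V$ and $F=VV^*$. Then $\M(E)\cong\M(F)$ by an isomorphism fixing $P$ pointwise.
\end{proposition}

\begin{proof}
Let $\Gamma(V)$ be the contraction on $\Fock$ equal to $1$ on $\Fock_0$ and to $V_1\cdots V_n$ on $\Fock_n$. It commutes with $P$, and by \eqref{legs}
\[
\Gamma(V)^*=\Gamma(V^*),\qquad \Gamma(V)\,W_1\ell_t=(VW)_1\ell_t\,\Gamma(V)\quad(W\in\N).
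\]
Apply the last identity to the pairs $(V,E)$ and $(V^*,V)$, and add the first result to the adjoint of the second. This gives
\[
\Gamma(V)X^t(E)=X^t(V)\Gamma(V).
\]
Both $\Gamma(V)$ and its adjoint fix $\Omega$. Therefore $(X^t(E))_t$ and $(X^t(V))_t$ have the same joint moments with $P$, and $\M(E)\cong\M(V)$ by an isomorphism fixing $P$.

Finally, $\M(V)=\M(F)$. The $P$-bimodule $L^2(\M(V))$ contains every $V(X^t\Omega)$, so it contains $V\Fock_1=F\Fock_1$, and in particular $X^t(F)\Omega$. The conditional expectation onto $\M(V)$ thus fixes $X^t(F)$. The reverse inclusion follows by exchanging $V$ and $F$.
\end{proof}

\section{The factors $L(\F_r)$ and their compressions}

We state Dykema's definition with an arbitrary II$_1$ factor in place of $R$, since this will shorten \S4.

\begin{definition}\label{def}
Let $P$ be a II$_1$ factor and let $0<d\le\infty$. Take a countable semicircular family $(X^t)$ free from $P$, and projections $p_t\in P$ with $\sum_t\tau(p_t)^2=d$. Put
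\[
P[d]=P\vee\{p_tX^tp_t\}_t,\qquad L(\F_r)=R[r-1]\quad(1<r\le\infty).
\]
\end{definition}

Some $p_t$ may be zero, so we can always take the index set to be $T$ and work in the model of \S1. To justify the definition we need two lemmas. The first is standard (compare \cite{P}).

\begin{lemma}\label{factor}
Let $Q$ and $B$ be tracial algebras, with $Q$ diffuse. Then $Q'\cap(Q*B)\subset Q$. If $B\ne\mathbf C$, then $Q*B$ is a II$_1$ factor.
\end{lemma}

\begin{proof}
As a $Q$-bimodule, $L^2(Q*B)\ominus L^2(Q)$ has the form $L^2(Q)\otimes K\otimes L^2(Q)$, where $K$ is spanned by the alternating words that begin and end in $B^\circ$. Take unitaries $u_n\in Q$ tending weakly to $0$. Then $\langle u_n\xi u_n^*,\xi\rangle\to0$ for every $\xi$ in this bimodule, so it has no nonzero central vector. This proves the first claim.

A central element $z$ of trace zero therefore lies in $Q^\circ$. For $0\ne b\in B^\circ$, freeness gives $\|z\|_2^2\|b\|_2^2=\|zb\|_2^2=\tau(z^*b^*zb)=0$.
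\end{proof}

If $P$ is a II$_1$ factor, then $\N$ is a factor with the faithful normal semifinite trace $\Tr=\tau\otimes\Tr_{\ell^2(T)}\otimes\tau$. The usual comparison of projections can be carried out with real elements.

\begin{lemma}\label{compare}
Let $P$ be a II$_1$ factor, and let $E,F\in\N$ be real projections with $\Tr E=\Tr F$. Then $E=V^*V$ and $F=VV^*$ for some real $V\in\N$.
\end{lemma}

\begin{proof}
Products, adjoints, strong sums and polar parts of real elements are real. For any two real projections $E$ and $F$, Zorn's lemma gives a maximal real partial isometry $V$ with $V^*V\le E$ and $VV^*\le F$. Suppose that $E'=E-V^*V$ and $F'=F-VV^*$ are both nonzero. As $\N$ is a factor, there is $0\ne Y\in F'\N E'$. One of the real elements $Y+JYJ$ and $i(Y-JYJ)$ of $F'\N E'$ is nonzero, and adding its polar part to $V$ contradicts maximality. So $E'=0$ or $F'=0$.

It follows that $E'=0$ whenever $\Tr E$ is finite and at most $\Tr F$, and that $E'=F'=0$ when the traces are finite and equal.

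If the traces are infinite, it suffices to join $1$ to $E$, and likewise to $F$. By the previous paragraph, we can move the projections $1\otimes\varepsilon_{tt}\otimes1$ one at a time onto orthogonal subprojections of $E$. Summing gives a real isometry $W$ with $WW^*\le E$. As in the Schr\"oder--Bernstein argument, $G=\sum_{n\ge0}W^n(1-E)W^{*n}$ is a projection, and $WG+1-G$ is a real isometry with range projection $E$.
\end{proof}

\begin{proposition}\label{well}
The algebra $P[d]$ is a II$_1$ factor. Up to an isomorphism fixing $P$ pointwise, it depends only on $P$ and $d$. In particular $L(\F_r)$ is well defined.
\end{proposition}

\begin{proof}
By Lemma \ref{factor}, the centre of $P[d]$ lies in $P'\cap P=\mathbf C$. The projection $E=\sum_t\rho(p_t)\otimes\varepsilon_{tt}\otimes\lambda(p_t)$ is real, has trace $d$, and satisfies $X^t(E)=p_tX^tp_t$. Thus $P[d]=\M(E)$, and Lemma \ref{compare} and Proposition \ref{functor} apply.
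\end{proof}

\begin{theorem}
For a II$_1$ factor $P$ and $0<\gamma<\infty$, we have $P[d]_\gamma\cong P_\gamma[d/\gamma^2]$. In particular \eqref{comp} holds.
\end{theorem}

\begin{proof}
Let $\gamma\le1$, and let $p\in P$ be a projection of trace $\gamma$. By Proposition \ref{well} we may choose all the $p_t$ below $p$. Then $x_t=p_tX^tp_t$ satisfies $x_t=px_tp$, so
\[
p\,a_0x_{t_1}a_1\cdots x_{t_n}a_n\,p=(pa_0p)x_{t_1}(pa_1p)\cdots x_{t_n}(pa_np)\qquad(a_j\in P).
\]
Hence $pP[d]p=pPp\vee\{p_t(pX^tp)p_t\}_t$. The trace of $p_t$ in $pPp$ is $\tau(p_t)/\gamma$, so by Corollary \ref{corner} this algebra is $(pPp)[d/\gamma^2]$.

For $\gamma>1$, the case just proved gives $(P_\gamma[d/\gamma^2])_{1/\gamma}\cong P[d]$, and we amplify by $\gamma$. Formula \eqref{comp} follows because $R_\gamma\cong R$.
\end{proof}

\section{A change of generators}

Fix a diffuse tracial algebra $Q$, and let $M=Q*A$, where $A=L^\infty[0,1]\cong L(\Z)$. For $k\ge0$ let $e_k\in A$ be the indicator function of $[0,2^{-k}]$. For $k\ge1$ put
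\[
f_k=e_{k-1}-e_k,\qquad z_k(\theta)=f_k(\theta)\exp(2\pi i\,2^k\theta).
\]
Let $D$ be the von Neumann algebra generated by the $f_k$. Write $\ED$ for the trace-preserving expectation onto $D$, and $N\ominus D$ for $N\cap\ker\ED$. The $z_k$ generate $A$, and all positive powers of $z_k$ and of $z_k^*$ lie in $A\ominus D$.

In this section $P$ denotes $Q\vee D\cong Q*D$, which is a II$_1$ factor by Lemma \ref{factor}. Since $\tau(f_k)=\tau(e_k)$, we can choose $v_k\in P$ with $v_k^*v_k=f_k$ and $v_kv_k^*=e_k$. Define
\begin{equation}\label{w}
w_k=v_kz_k,\qquad\text{so that}\qquad w_k^*w_k=f_k,\quad w_kw_k^*=e_k .
\end{equation}
We shall see that the $w_k$ generate a copy of $R$ which is free from $Q$.

We first recall why $P$ and $A$ are free over $D$, in the form
\begin{equation}\label{amalg}
\tau(c_0x_1c_1\cdots x_nc_n)=0
\end{equation}
whenever $n\ge1$, $x_j\in A\ominus D$, $c_0,c_n\in P$, and $c_j\in P\ominus D$ for $0<j<n$. Consider the products
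\begin{equation}\label{Qword}
d_0q_1d_1\cdots q_md_m\qquad(m\ge1,\ q_i\in Q^\circ,\ d_0,d_m\in D,\ d_1,\dots,d_{m-1}\in D^\circ).
\end{equation}
They have trace zero and are stable under multiplication by $D$, so they lie in $P\ominus D$. Together with $D$ they span a $\sigma$-weakly dense subspace of $P$, so their span is $\sigma$-weakly dense in $P\ominus D$. The left side of \eqref{amalg} is normal in each $c_j$. We may therefore assume that each $c_j$ has the form \eqref{Qword} or, if $j=0$ or $n$, lies in $D$. Since $Dx_jD\subset A^\circ$, the product is then a linear combination of nonempty alternating products in $Q^\circ$ and $A^\circ$. This proves \eqref{amalg}.

\begin{definition}
A \emph{word} is a product $a_0u_1a_1\cdots u_na_n$ with $n\ge1$, with \emph{coefficients} $a_j\in P$, and with \emph{letters} $u_j\in\{w_k,w_k^*:k\ge1\}$. It is \emph{reduced} if $\tau(u_ja_ju_{j+1})=0$ whenever $u_{j+1}=u_j^*$.
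\end{definition}

\begin{lemma}\label{reduced}
Every reduced word has trace zero.
\end{lemma}

\begin{proof}
Substitute $w_k=v_kz_k$, and absorb each $v_k$ and $v_k^*$ into the adjacent coefficient. The word becomes $b_0y_1b_1\cdots y_nb_n$, with $b_j\in P$ and $y_j\in\{z_k,z_k^*:k\ge1\}$. We still have $\tau(y_jb_jy_{j+1})=0$ whenever $y_{j+1}=y_j^*$, because
\[
\tau(z_kaz_k^*)=\tau(w_kaw_k^*),\qquad z_k^*(v_k^*av_k)z_k=w_k^*aw_k .
\]
Let $g_j=y_j^*y_j=y_jy_j^*$, a minimal projection of $D$. For $0<j<n$ we may replace $b_j$ by $g_jb_jg_{j+1}$. There are then three cases.
\begin{itemize}
\item If $g_{j+1}\ne g_j$, then $\ED(b_j)\in g_jDg_{j+1}=\{0\}$.
\item If $y_{j+1}=y_j^*$, then $\ED(b_j)\in\mathbf Cg_j$ and $\tau(b_j)=\tau(y_jb_jy_j^*)=0$, so again $\ED(b_j)=0$.
\item If $y_{j+1}=y_j$, then $y_j\ED(b_j)y_{j+1}$ is a scalar multiple of $y_j^2$.
\end{itemize}
Write $b_j=\ED(b_j)+(b_j-\ED(b_j))$ for $0<j<n$, and expand. In a nonzero term only equal letters merge. Every such term is therefore a multiple of a product as in \eqref{amalg}, with each $x_i$ a positive power of some $z_k$ or $z_k^*$.
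\end{proof}

\begin{theorem}\label{swap}
For every diffuse tracial algebra $Q$, there is an isomorphism $Q*R\cong Q*L(\Z)$ fixing $Q$ pointwise.
\end{theorem}

\begin{proof}
Let $B\subset M$ be the von Neumann algebra generated by the $w_k$. We check three things.

\emph{$Q$ and $B$ generate $M$.} By \eqref{w}, $B$ contains $D$. So $Q\vee B$ contains $P$, and hence every $z_k=v_k^*w_k$.

\emph{$B$ is isomorphic to $R$.} We claim that $1,w_1,\dots,w_n$ generate a copy of $M_{2^n}(\mathbf C)$ in which $e_n$ is a minimal projection. This is clear for $n=0$. If it holds for $n$, then $M\cong M_{2^n}(\mathbf C)\otimes e_nMe_n$. Since $e_n=f_{n+1}+e_{n+1}$, the element $w_{n+1}$ generates a unital copy of $M_2(\mathbf C)$ in $e_nMe_n$, and the claim follows for $n+1$. Thus $B$ is the hyperfinite II$_1$ factor.

\emph{$B$ is free from $Q$.} Let $\mathcal B$ be the weakly dense $*$-subalgebra of $B$ generated by $D$ and the $w_k$. Take a word with coefficients in $D$. Wherever $u_{j+1}=u_j^*$, write $a_j$ as a scalar plus an element $a_j'$ with $\tau(u_ja_j'u_j^*)=0$. Expanding gives one reduced word, together with terms that have fewer letters because $u_ju_j^*\in D$. By induction, $\mathcal B$ is spanned by $D$ and the reduced words with coefficients in $D$. By Lemma \ref{reduced}, $\mathcal B^\circ$ is spanned by $D^\circ$ and these reduced words.

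It therefore suffices to consider an alternating product in $Q^\circ$ and $\mathcal B^\circ$ in which each factor from $\mathcal B^\circ$ either lies in $D^\circ$ or is such a reduced word. If no reduced word occurs, the trace is zero because $Q$ and $D$ are free. Otherwise the whole product is a word with coefficients in $P$. The coefficient $c$ between the last letter of one reduced factor and the first letter of the next has the form \eqref{Qword}. So $\ED(c)=0$, and for every letter $u$ we get
\[
\tau(ucu^*)=\tau(c\,u^*u)=0,
\]
since $u^*u\in D$. The whole word is thus reduced, and it has trace zero by Lemma \ref{reduced}.
\end{proof}

\begin{corollary}\label{integer}
The isomorphisms \eqref{RR} hold, and the first can be chosen to fix the first copy of $R$ pointwise. For $n=2,3,\dots,\infty$, the factor $L(\F_n)$ of Definition \ref{def} is isomorphic to the von Neumann algebra of the free group on $n$ generators.
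\end{corollary}

\begin{proof}
For \eqref{RR}, take $Q=R$ and $Q=L(\Z)$ in Theorem \ref{swap}. Next, choose $n-1$ of the $p_t$ equal to $1$ and the others zero. Theorem \ref{swap} with $Q=L(\Z)^{*(n-1)}$ gives
\[
R[n-1]\cong R*L(\Z)^{*(n-1)}\cong L(\Z)^{*n}.\qedhere
\]
\end{proof}

\section{Free products and the dichotomy}

\begin{theorem}
Formula \eqref{add} holds for all $1<r,r'\le\infty$.
\end{theorem}

\begin{proof}
Take two copies $R$ and $\widetilde R$ of the hyperfinite II$_1$ factor and two semicircular families, all mutually free. Build $L(\F_r)$ from $R$ and the first family, and $L(\F_{r'})$ from $\widetilde R$ and the second. These two algebras are free. By Definition \ref{def}, applied to the II$_1$ factor $R*\widetilde R$, they generate $(R*\widetilde R)[d]$ with $d=r+r'-2$. So by \eqref{RR},
\[
L(\F_r)*L(\F_{r'})\cong(R*\widetilde R)[d]\cong(R*L(\Z))[d].
\]
Proposition \ref{well} lets us form the last algebra using projections $p_t\in R$. It is then generated by $R$, a semicircular generator $Y$ of $L(\Z)$, and the $p_tX^tp_t$. Since $Y$ and the $X^t$ form a semicircular family free from $R$, this algebra is $R[1+d]=L(\F_{r+r'})$.
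\end{proof}

For completeness we include the consequence drawn in \cite{D,R}. The fundamental group of a II$_1$ factor $N$ is the multiplicative group $\{\gamma>0:N_\gamma\cong N\}$.

\begin{corollary}
The factors $L(\F_r)$, $1<r<\infty$, are either all isomorphic, with fundamental group $\mathbf R_+$, or pairwise nonisomorphic, with trivial fundamental group.
\end{corollary}

\begin{proof}
By \eqref{comp} they are amplifications of one another, so they have a common fundamental group $G$. Also by \eqref{comp}, $L(\F_{1+d})\cong L(\F_{1+d'})$ if and only if $\sqrt{d/d'}\in G$. If this happens for some $d\ne d'$, then \eqref{add} gives $\sqrt{(d+s)/(d'+s)}\in G$ for every $1<s<\infty$. So $G$ contains an interval, and hence equals $\mathbf R_+$.
\end{proof}

According to \cite{O,S3}, it is the first alternative that holds.

\end{document}
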